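# A short proof that refraction–reflection strategies are optimal for Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noba proved that a refraction–reflection strategy solves de Finetti's dividend problem with capital injections and a bounded dividend rate, for Lévy processes with two-sided jumps. We give a short proof that compares the candidate with an arbitrary strategy, path by path, up to an exponential time. It uses no derivative of the value function, no generator and no verification lemma, so Noba's smoothness assumption is not needed. A separate argument shows that his existence assumption always holds.

## 1. The result

### The problem

Let $X$ be a real Lévy process with Gaussian coefficient $\sigma$ and Lévy measure $\Pi$, started at $x\in\mathbb R$ under $\mathbb P_x$. Let $(\mathcal F_t)$ be its augmented natural filtration. Fix $\alpha,q>0$ and $\beta>1$, and assume
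$$\int_{(-\infty,-1)}|z|\,\Pi(dz)<\infty. \tag{A}$$

A *strategy* is a pair $\pi=(L,R)$ such that:

- the dividends are $L_t=\int_0^t\ell_s\,ds$, with $\ell$ progressively measurable and $0\le \ell\le\alpha$;
- the injections $R$ are adapted, non-decreasing and right-continuous, with $R_{0-}=0$;
- the surplus $X-L+R$ is non-negative.

It is *admissible* if $\mathbb E_x\int_{[0,\infty)}e^{-qt}dR_t<\infty$ for all $x$. An admissible strategy is *optimal* if, for every $x$, it maximizes
$$v_\pi(x)=\mathbb E_x\Big[\int_0^\infty e^{-qt}\ell_t\,dt-\beta\int_{[0,\infty)}e^{-qt}\,dR_t\Big]$$
among admissible strategies.

Put $c=\delta$ if $X$ has bounded variation and its drift $\delta$ lies in $[0,\alpha]$. Put $c=0$ otherwise. The function
$$h(y)=\alpha 1_{\{y>0\}}+c\,1_{\{y=0\}}$$
is non-decreasing. The *refracted process* at level $b$ is the adapted solution of
$$Y_t=X_t-\int_0^t h(Y_s-b)\,ds. \tag{1}$$
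The *refraction–reflection strategy* $\pi^b=(L,R)$ at level $b\ge0$, with surplus $Z$, is the adapted solution of
$$Z=X-L+R,\qquad \ell_t=h(Z_t-b),\qquad R_t=\sup_{s\le t}\,(L_s-X_s)^+. \tag{2}$$
Section 3 checks that this agrees with the construction in [1]. Finally, with $\kappa=\inf\{t>0:Y_t<0\}$, set
$$\nu(b)=\mathbb E_b[e^{-q\kappa}],\qquad b^*=\inf\{b>0:\beta\nu(b)<1\}.$$

### Previous results

Optimality of a refraction–reflection strategy was proved with scale functions by Pérez and Yamazaki [2] for spectrally positive $X$, and by Pérez, Yamazaki and Yu [3] for spectrally negative $X$.

For general $X$, Noba [1, Theorem 5.2] proved that $\pi^{b^*}$ is optimal under (A) and two further hypotheses:

- **(E)** Equation (1) has a unique strong solution.
- **(S)** If $X$ has unbounded variation, then for each $b>0$ the function $x\mapsto\mathbb E_x[e^{-q\kappa}]$ has a locally bounded, a.e. continuous density on $(0,\infty)$.

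Hypothesis (E) was known when $X$ has bounded variation, when $\sigma>0$, and when $\Pi$ is finite on one half-line; see [4], [1, §2.2] and the summary in [5, §3]. Hypothesis (S) is checked in [1] for hyper-exponential processes.

Noba's proof computes the derivative of $v_{\pi^{b^*}}$, using two nearby controlled paths, a sequence of stopping times and a randomized passage time. It then derives the Hamilton–Jacobi–Bellman equation and applies the Meyer–Itô formula. To my knowledge it is the only proof of the theorem so far.

Among later papers, [5] uses the same scheme for a running-cost problem, again assuming existence and smoothness. In [6], dynamic programming removes smoothness assumptions when dividends are paid at discrete times, and the present problem is mentioned as a possible further application. The paper [7] treats diffusions by viscosity methods.

### What is new

Let $T$ be exponential with rate $q$ and independent of $X$. Let $W$ be the solution of (1) with $x=b=0$, and put
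$$M=-\inf_{s\le T}W_s\in[0,\infty).$$

**Theorem.** *Assume only (A). Then $\pi^{b^*}$ is well defined, admissible and optimal. The same holds for $\pi^b$ whenever $b\geq 0$ satisfies*
$$\mathbb P(M>b)\le 1/\beta\le \mathbb P(M\ge b). \tag{3}$$

Condition (A) cannot be dropped, since without it no strategy is admissible [1, §3.1].

Sections 2 and 3 prove the theorem under (E). This gives Noba's theorem in full, without (S). The optimality argument is the three-step proof of Proposition 2, and it is the same for all Lévy processes. Section 4 shows that (E) always holds, and is needed only for that strengthening. No lemma of [1] is used.

The threshold $b^*$, the function $h$ and the need to consider both strict and weak passage below zero come from [1], where the range of thresholds (3) also appears in another form (Remark 4.3). The link between marginal reflection costs and hitting times of zero is classical in singular control [8, 9]. Here it enters through the subgradient inequality for a maximum. Lemma 1 is the usual comparison argument for a monotone drift, used for uniqueness in [4].

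## 2. Proof of optimality

This section uses only that $W$ and the solution of (2) exist.

### Preliminaries

We use Skorokhod's lemma [10, §IX.2]. For càdlàg $f$, the function $r_t=\sup_{s\le t}(-f_s)^+$ is the only non-decreasing right-continuous function with $r_{0-}=0$ such that $f+r\ge0$ and $dr$ is carried by $\{f+r=0\}$. In particular, in (2) the measure $dR$ is carried by $\{Z=0\}$.

**Lemma 1.** *Let $D$ be càdlàg and of finite variation on $[t,u]$. If the measure $dD$ is non-positive on $\{s\in(t,u]:D_s>0\}$, then $D^+$ is non-increasing.*

*Proof.* The function $f(y)=(y^+)^2$ is $C^1$ and convex, so $f(D_s)-f(D_{s-})\le f'(D_s)\Delta D_s$. For $t\le r\le s\le u$, the chain rule for Stieltjes integrals therefore gives
$$f(D_s)-f(D_r)\le 2\int_{(r,s]}D^+\,dD\le0. \qquad\square$$

Since $h$ is non-decreasing, Lemma 1 applied to the difference of two solutions shows that (1) and (2) each have at most one solution. For (2), note that the larger solution is positive and so receives no injection.

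### The key inequality

By Fubini's theorem, every admissible strategy satisfies
$$v_\pi(x)=\mathbb E_x[L_T]-\beta\,\mathbb E_x[R_T]. \tag{4}$$

The strategy $\pi^b$ is admissible. Indeed, $R_t\le\sup_{s\le t}(\alpha s-X_s)^+$. Write $X-x$ as a linear drift, plus a square-integrable Lévy martingale, plus the sum of its jumps of absolute size at least $1$. Doob's inequality and (A) give $\mathbb E_xR_t\le |x|+C(1+t)$ for a constant $C$. Hence $\mathbb E_xR_T<\infty$.

**Proposition 2.** *Let $b\ge0$, let $(Z,L,R)$ solve (2), and let $(\tilde L,\tilde R)$ be any admissible strategy. Put $p_1=\mathbb P(M>b)$ and $p_2=\mathbb P(M\ge b)$. Then, for $i=1,2$ and all $x$,*
$$p_i\,\mathbb E_x[\tilde L_T-L_T]\le \mathbb E_x[\tilde R_T-R_T]. \tag{5}$$

The idea is that a small extra dividend raises $R_T$ only if it is paid before $L-X$ reaches its maximum on $[0,T]$.

*Proof.* **Step 1: compare the strategies at a time of maximum.** Put
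$$N=L-X,\qquad N_{0-}=0,\qquad \bar N_s=\max(N_s,N_{s-}).$$
Then $Z=R-N$, the function $\bar N$ is upper semicontinuous, and $R_t=\max_{[0,t]}\bar N$. Let $g_1\le g_2$ be the first and last points of $[0,T]$ at which $\bar N$ equals its maximum $R_T$.

The constraint $X-\tilde L+\tilde R\ge0$ reads $\tilde R_s\ge N_s+\tilde L_s-L_s$. The process $\tilde R$ is non-negative and non-decreasing, and $\tilde L-L$ is continuous and starts at $0$. Hence
$$\tilde R_T\ge \bar N_s+\tilde L_s-L_s\qquad\text{for all } s\in[0,T].$$
Taking $s=g_i$ gives
$$\int_0^{g_i}(\tilde\ell_t-\ell_t)\,dt\le \tilde R_T-R_T. \tag{6}$$

**Step 2: replace $\{t<g_i\}$ by an event independent of the past.** Fix $t\ge0$, and let $Y$ be the refracted process started from $b$ at time $t$:
$$Y_s=b+X_s-X_t-\int_t^s h(Y_r-b)\,dr,\qquad s\ge t.$$
Define
$$A_1(t)=\Big\{t<T,\ \inf_{[t,T]}Y<0\Big\},\qquad A_2(t)=\Big\{t<T,\ \inf_{[t,T]}Y\le0\Big\}.$$
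We claim that, almost surely on $\{g_i\ne t\}$,
$$(\tilde\ell_t-\ell_t)\,1_{A_i(t)}\le(\tilde\ell_t-\ell_t)\,1_{\{t<g_i\}}. \tag{7}$$
Both sides vanish unless $t<T$ and $\tilde\ell_t\ne\ell_t$, so assume this. On $(t,T]$ we have
$$d(Z-Y)=dR-\big(h(Z-b)-h(Y-b)\big)\,ds. \tag{8}$$

*Case $\tilde\ell_t>\ell_t$.* We must show that $A_i(t)$ fails if $t>g_i$. Since $\ell_t<\alpha$, we have $Z_t\le b=Y_t$.

If $t>g_1$, then $R=R_T$ on $[t,T]$. By (8) and Lemma 1 with $D=Z-Y$, we get $Y\ge Z\ge0$ on $[t,T]$. So $A_1(t)$ fails. If moreover $t>g_2$, then
$$\inf_{[t,T]}Y\ge\inf_{[t,T]}Z\ge R_T-\max_{[t,T]}\bar N>0,$$
so $A_2(t)$ fails.

*Case $\tilde\ell_t<\ell_t$.* We must show that $A_i(t)$ holds if $t<g_i$. Since $\ell_t>0$, we have $Z_t\ge b=Y_t$. By (8) and Lemma 1 with $D=Y-Z$, we get $Y\le Z$ on $[t,T]$.

If $t<g_2$, then $\sup_{[t,T]}N=R_T$. Since $Y\le Z\le R_T-N$ on $[t,T]$, the event $A_2(t)$ holds.

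For $i=1$, suppose that $A_1(t)$ fails. Then $0\le Y\le Z$ on $[t,T]$, so there $dR$ is carried by $\{Z=0\}\subset\{Z=Y\}$. By (8) and Lemma 1, $Z-Y$ is non-increasing. On the set $\{Z=Y\}$, equation (8) now reads $dR=d(Z-Y)\le0$. Hence $R_T=R_t$, that is, $g_1\le t$. This proves (7).

**Step 3: take expectations.** The process $Y_{t+\cdot}-b$ is the copy of $W$ driven by $X_{t+\cdot}-X_t$, so it is independent of $\mathcal F_t$. Since $T$ is independent of $X$ and memoryless,
$$\mathbb P_x(A_i(t)\mid\mathcal F_t)=e^{-qt}p_i.$$
Also, $\mathbb P_x(g_i=t)=0$ for all but countably many $t$. Take expectations in (7), integrate over $t$, and use (6):
$$
\begin{aligned}
p_i\,\mathbb E_x[\tilde L_T-L_T]
&=\int_0^\infty\mathbb E_x\big[(\tilde\ell_t-\ell_t)1_{A_i(t)}\big]\,dt\\
&\le\mathbb E_x\int_0^{g_i}(\tilde\ell_t-\ell_t)\,dt
\ \le\ \mathbb E_x[\tilde R_T-R_T].
\end{aligned}
$$
Fubini's theorem applies because $|\tilde\ell-\ell|\le\alpha$ and $g_i\le T$. $\square$

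### Deduction of the theorem

If $b$ satisfies (3), then $1/\beta$ is a convex combination of $p_1$ and $p_2$. So (5) holds with $1/\beta$ in place of $p_i$. By (4), this says that $\pi^b$ is optimal.

It remains to check that $b^*$ satisfies (3). Under $\mathbb P_b$, the solution of (1) has the law of $b+W$. Since $\mathbb P_b(\kappa=T)=0$,
$$\nu(b)=\mathbb P_b(\kappa<T)=\mathbb P(M>b),\qquad b\ge0.$$
Thus $b^*$ is finite, and right-continuity gives $\mathbb P(M>b^*)\le1/\beta$. If $b^*>0$, then
$$\mathbb P(M\ge b^*)=\lim_{b\uparrow b^*}\nu(b)\ge1/\beta.$$
If $b^*=0$, then $\mathbb P(M\ge b^*)=1$. $\square$

## 3. Agreement with Noba's construction

We check that the strategies defined in [1] under (E) solve (2) whenever $b$ satisfies (3).

**The case $b>0$.** In [1], $Z$ follows (1) until it reaches $(-\infty,0]$. It is then set to $0$ and follows $X$ reflected at $0$ until it reaches $[b,\infty)$, and so on. On the reflected pieces $h(Z-b)=0$, and injections occur only when $Z=0$. So Skorokhod's lemma gives (2).

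**The case $b=0$.** In [1], one sets
$$K_t=\sup_{s\le t}(\alpha s-X_s)^+,\qquad Z_t=X_t-\alpha t+K_t,\qquad \ell_t=h(Z_t),$$
and defines $R$ by the last formula in (2). We must show that $R$ equals
$$\hat R_t:=Z_t-X_t+L_t=K_t-(\alpha-c)\int_0^t1_{\{Z_s=0\}}\,ds.$$
The measure $d\hat R$ is carried by $\{Z=0\}$. By Skorokhod's lemma, it suffices to show that $\hat R$ is non-decreasing.

If $X$ has unbounded variation, Rogozin's theorem [11, Theorem 47.1] states that $\liminf_{t\downarrow0}X_t/t=-\infty$, $\mathbb P_0$-a.s. Since $W\le X$, we then have $\mathbb P(M>0)=1$, and $b=0$ does not satisfy (3). So $X$ has bounded variation, and $X'=\delta$ almost everywhere.

At almost every zero of the non-negative function $Z$, its derivative exists and vanishes, so $K'=\alpha-\delta$ there. If $\delta>\alpha$, the zero set is therefore null. If $\delta\le\alpha$, then $c\ge\delta$. In both cases
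$$dK\ge K'\,dt\ge(\alpha-c)1_{\{Z=0\}}\,dt,$$
as required.

This completes the proof of Noba's theorem, without (S).

## 4. Hypothesis (E) always holds

**Proposition 3.** *For every Lévy process $X$, equation (1) has a unique adapted solution for each $b\in\mathbb R$, and (2) has one for each $b>0$.*

The construction for $b=0$ in Section 3 is explicit, so this proposition finishes the proof of the Theorem.

*Proof.* Uniqueness was shown after Lemma 1. For (1), let $\Gamma$ be the identity map on paths. For (2), let $\Gamma(f)_t=f_t+\sup_{s\le t}(-f_s)^+$. In both cases $\Gamma$ is $2$-Lipschitz for the supremum norm on each $[0,t]$. We seek an adapted $L=\int_0^\cdot\ell_s\,ds$ such that $\ell=h(V-b)$ almost everywhere, where $V=\Gamma(X-L)$.

**Away from the level $b$.** Use the Yosida approximations $h_n(y)=\alpha\min(1,ny^+)$. Picard iteration gives adapted solutions of
$$L^n_t=\int_0^th_n(V^n_s-b)\,ds,\qquad V^n=\Gamma(X-L^n).$$

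Fix a path of $X$. By the Arzelà–Ascoli theorem, $(L^n)$ is relatively compact for locally uniform convergence. Along a subsequence converging to some $L$, the densities converge weakly on bounded intervals to a density $\ell$ of $L$. Also $V^n\to V=\Gamma(X-L)$, so $h_n(V^n_s-b)\to h(V_s-b)$ whenever $V_s\ne b$. Thus
$$0\le\ell\le\alpha,\qquad \ell=h(V-b)\ \text{ a.e. on }\{V\ne b\}. \tag{9}$$

Property (9) determines $L$. Let $(\hat L,\hat V)$ be another such pair. On $\{V>\hat V\}$ we have $V>b$ or $\hat V<b$, so $\ell\ge\hat\ell$ almost everywhere on that set. Moreover, $V$ receives no injection there. Lemma 1 and symmetry give $V=\hat V$. For (1), this means $L=\hat L$. For (2), the measure $d(L-\hat L)=d(R-\hat R)$ is carried both by $\{V=b\}$ and by $\{V=0\}$, so it vanishes.

Hence the whole sequence $L^n$ converges, and $L$ is adapted. It remains to show that $\ell=c$ almost everywhere on $O=\{s:V_s=b\}$.

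**At the level $b$, bounded variation.** A function of finite variation has derivative zero almost everywhere on a level set. No injection occurs on $O$, so $0=V'=\delta-\ell$ almost everywhere on $O$. If $\delta\in[0,\alpha]$, this gives $\ell=c$. Otherwise it shows that $O$ is null.

**At the level $b$, unbounded variation.** We show that $O$ is almost surely null. The process $V$ is a semimartingale, and $V-X$ has finite variation. We use two standard facts about any semimartingale $U$ [12, §IV.7]:

- By the occupation times formula, $\int_0^t1_{\{U_{s-}=b\}}\,d[U]^c_s=0$.
- For convex $f$ with left derivative $f'$, the non-negative terms $f(U_s)-f(U_{s-})-f'(U_{s-})\Delta U_s$ are summable over bounded time intervals.

If $\sigma>0$, the first fact shows that $O$ is null, because $[V]^c_t=\sigma^2t$.

If $\sigma=0$, then $\int(|z|\wedge1)\,\Pi(dz)=\infty$. Apply the second fact with $f(y)=y^+$ to $V-b$ and to $b-V$. This gives $\sum_{0<s\le t}1_{\{V_{s-}=b\}}|\Delta V_s|<\infty$. Since $V-X$ has finite variation,
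$$S_t=\sum_{0<s\le t}1_{\{V_{s-}=b\}}\,(|\Delta X_s|\wedge1)$$
is also finite. Hence $\tau_n=n\wedge\inf\{t:S_t\ge n\}$ tends to infinity. By the compensation formula,
$$n+1\ \ge\ \mathbb E_x[S_{\tau_n}]=\mathbb E_x\Big[\int_0^{\tau_n}1_{\{V_{s-}=b\}}\,ds\Big]\int(|z|\wedge1)\,\Pi(dz).$$
The last integral is infinite, so the expectation multiplying it is zero for every $n$. Thus $O$ is almost surely null. $\square$
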